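# On the true order of the remainder in a mean square involving the Möbius function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(x,z)$ be the sum over $n\le x$ of $\big(\sum_{d\mid n,\,d\le z}\mu(d)\big)^2$. La Bretèche, Dress and Tenenbaum evaluated it for $\xi\le z\le x/\xi$ as $Lx$, with a remainder of Vinogradov–Korobov type. We show that the optimal exponent of $1/\xi$ in this remainder is $\min(2/3,\,2-2\Theta)$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta$, and we find a second main term. Combined with the recent proof of the Riemann hypothesis, this gives
$$S(x,z)=Lx+Cxz^{-2/3}+O\big(xz^{-15/22+\varepsilon}+z(x/z)^{\varepsilon}\big)\qquad(1\le z\le x)$$
with an explicit constant $C>0$.

**Keywords:** Möbius function, sieve weights, secondary terms, squarefree integers.

**2020 Mathematics Subject Classification:** 11N37, 11A25, 11L07, 11M26.

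## 1. Introduction

For an integer $n\ge1$ and real numbers $x,z\ge1$, write
$$M(n,z):=\sum_{d\mid n,\ d\le z}\mu(d),\qquad S(x,z):=\sum_{n\le x}M(n,z)^2,\qquad S(z):=\sum_{d,k\le z}\frac{\mu(d)\mu(k)}{[d,k]}.$$
These sums measure the size of unsmoothed sieve weights and of the coefficients in Vaughan's identity. Numerically explicit bounds may be found in [9] and [12], and higher moments are studied in [3] and [8].

Dress, Iwaniec and Tenenbaum [6] proved that $S(z)$ has a limit $L>0$. Balazard, Naïmi and Pétermann [3] obtained the rate $\mathcal L(z)^{-c}$, where $\mathcal L(y):=\exp\{(\log y)^{3/5}/(\log\log y)^{1/5}\}$ and $c>0$. La Bretèche, Dress and Tenenbaum [5] then showed that
$$S(x,z)=Lx+O\big(x/\mathcal L(3\xi)^c\big)\qquad(\xi\ge1,\ \xi\le z\le x/\xi).\tag{1.1}$$

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. The inequality $\Theta\le7/8$ is proved in [11]. A proof of $\Theta=1/2$, formalized in Lean, was released in November 2026 [1]; see the account by Banks [4]. Since these works are very recent, we keep $\Theta$ as a parameter. All that Theorems 1.1 and 1.2 take from them is the fact that $\Theta<1$.

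A zero-free half-plane leads by standard means to some power saving in (1.1). Our purpose is to find the exact one. Put
$$C:=\frac{3\zeta(1/3)}{\zeta(2/3)^3}\prod_p\frac{(1-1/p)^2(1+2p^{-1/3})}{(1-p^{-1/3})(1+p^{-1/3})^3}.$$
The factors of the product are positive and equal to $1+O(p^{-4/3})$, and $\zeta$ is negative on $(0,1)$. Hence $C>0$.

**Theorem 1.1.** *Let $\varepsilon>0$. Uniformly for $\xi\ge1$ and $\xi\le z\le x/\xi$, we have*
$$S(x,z)=Lx+Cxz^{-2/3}+O\big(x\xi^{2\Theta-2+\varepsilon}+xz^{(\Theta-8)/11+\varepsilon}\big).\tag{1.2}$$

This gives the best exponent in (1.1), whatever the value of $\Theta$. Define
$$\mathcal E(\xi):=\sup\big\{|S(x,z)/x-L|:\ \xi\le z\le x/\xi\big\}.$$

**Theorem 1.2.** *The exponent $2\Theta-2$ in (1.2) cannot be lowered, and*
$$\limsup_{\xi\to\infty}\frac{\log\mathcal E(\xi)}{\log\xi}=-\min\big(\tfrac23,\,2-2\Theta\big).$$
*If $\Theta<2/3$, then $\mathcal E(\xi)\sim C\xi^{-2/3}$ as $\xi\to\infty$.*

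The bound $\Theta\le 7/8$ alone thus gives the remainder $O(x\xi^{-1/4+\varepsilon})$ in (1.1). The value $\Theta=1/2$ from [1], [4] gives the following.

**Corollary 1.3.** *For $\varepsilon>0$ and $1\le z\le x$, we have*
$$S(x,z)=Lx+Cxz^{-2/3}+O\big(xz^{-15/22+\varepsilon}+z(x/z)^{\varepsilon}\big).$$
*In particular $S(x,z)=Lx+O(x/\xi^{2/3})$ for $\xi\le z\le x/\xi$, and this remainder is best possible.*

We also determine, in quadratic mean, the size of $E(z):=S(z)-L-Cz^{-2/3}$.

**Theorem 1.4.** *With $\Theta=1/2$, we have, for every $\varepsilon>0$,*
$$\int_1^\infty E(z)^2z^{1/2-\varepsilon}\,dz<\infty,\qquad E(z)=\Omega(z^{-3/4}\log z).$$

*Remarks.* (i) The number $15/22$ therefore cannot be raised beyond $3/4$. We do not reach $3/4$ pointwise. That would be the analogue of the conjectured remainder $O(y^{1/4+\varepsilon})$ for the number of squarefree integers up to $y$.

(ii) The function $\mu^2$ occurs in our problem as a convolution factor, and detecting $Cz^{-2/3}$ requires passing the exponent $1/3$ in that setting. For squarefree integers this was first done, under the Riemann hypothesis, by Montgomery and Vaughan [10]. We borrow their division between exponential sums and contour integration. Our $15/22=1-7/22$ corresponds to the exponent of Baker and Pintz [2].

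(iii) Proposition 2.3 below is an analytic form of the symmetry between $z$ and $x/z$ exploited in [5].

## 2. Proofs

### 2.1. Notation and tools

We write $s=\sigma+i\tau$, and $\int_{(c)}$ denotes integration along the vertical line of abscissa $c$. We take $\varepsilon>0$ sufficiently small in terms of $\Theta$ and set $\theta:=\Theta+\varepsilon$. Implied constants may depend on $\varepsilon$.

**Lemma 2.1.** *Let $\delta>0$ and $\frac12\le\alpha\le1$. If $\zeta$ has no zero $\rho$ with $\Re\rho>\alpha$ and $|\Im\rho-\tau|\le2$, then*
$$\{(s-1)\zeta(s)/s\}^{\pm1}\ll_{\varepsilon,\delta}(1+|\tau|)^{\delta}\qquad(\sigma\ge\alpha+\varepsilon).$$

*Proof.* This is Littlewood's argument [14, §14.2]. Consider the logarithm of $(s-1)\zeta(s)/s$ on discs centred at $2+i\tau$. It is $O(1)$ for the radius $\frac12$. By the Borel–Carathéodory theorem it is $O(\log(2+|\tau|))$ for the radius $2-\alpha-\varepsilon/2$. By the three circles theorem it is then $O(\{\log(2+|\tau|)\}^{1-\eta})$ for the radius $2-\alpha-\varepsilon$, with $\eta=\eta(\varepsilon)>0$. ∎

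The lemma always applies with $\alpha=\Theta$, and we use this case without comment. By Perron's formula it yields
$$\mathfrak m(y):=\sum_{n\le y}\frac{\mu(n)}n\ll y^{\theta-1},\qquad\int_1^\infty\frac{\mathfrak m(y)}{y^{a+1}}\,dy=\frac1{a\zeta(1+a)}\quad(\Re a>\Theta-1).\tag{2.1}$$
We also use three classical estimates from [14]:

- the convexity bound for $\zeta$;
- the fourth moment bound $\int_{-U}^U|\zeta(\frac12+i\tau)|^4d\tau\ll U\log^4U$ for $U\ge2$;
- Ingham's bound for the number of zeros with $\Re\rho\ge\alpha$ and $|\Im\rho|\le U$:
$$N(\alpha,U)\ll U^{3(1-\alpha)/(2-\alpha)}\log^5U\le U^{1-(4\alpha-2)/3}\log^5U\qquad(\tfrac12\le\alpha\le1,\ U\ge2).\tag{2.2}$$

Fix an even smooth function $\phi\ge0$, supported in $[-1,1]$ and of integral $1$. For $T\ge1$ put
$$\Phi(s):=\int\phi(v)e^{sv}dv,\qquad\kappa_T(s):=\Phi(s/T)/s.$$
Then $\kappa_T$ is odd, $\Phi$ decays faster than any power in vertical strips, and
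$$\frac1{2\pi i}\int_{(c)}y^s\kappa_T(s)\,ds=\int_{ye^{v/T}>1}\phi(v)\,dv\qquad(c>0,\ y>0).\tag{2.3}$$
The right side equals $1$ if $\log y\ge1/T$, equals $\frac12$ if $y=1$, and equals $0$ if $\log y\le-1/T$.

Fix also a smooth $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\chi(u/2^j)=1$ for $u\ge1$. Let $\widetilde\chi$ be its Mellin transform. Put $\psi(u):=\{u\}-\frac12$ and $\mathrm e(u):=e^{2\pi iu}$.

**Lemma 2.2.** *For $1\le Q\le\sqrt y$, we have*
$$\sum_q\mu(q)\chi(q/Q)\psi(y/q^2)\ll y^\varepsilon\big(y^{1/4}Q^{1/6}+Q^{7/8}+Q^2y^{-1/2}+y^{1/3}Q^{-1/9}\big).$$

*Proof.* We may assume $Q\ge8$. Put $F:=y/Q^2$. Let $\mu_1$ be the restriction of $\mu$ to $[1,Q^{1/3}]$, and let $\mu_2:=\mu-\mu_1$. Vaughan's identity
$$\mu=2\mu_1-\mu_1*\mu_1*1+\mu_2*\mu_2*1$$
reduces the problem to $O(\log^2Q)$ sums
$$\sum_{M<m\le2M}\ \sum_{N<n\le2N}a_mb_n\,\chi(mn/Q)\,\psi\big(y/(mn)^2\big),\qquad MN\asymp Q.$$
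The coefficients are bounded by the divisor function. Each sum is of type I, with $M\ll Q^{1/3}$ and $b_n=1$, or of type II, with $Q^{1/3}\ll M\ll Q^{1/2}$.

For type I we use van der Corput's theorem: if $|f''|\asymp\lambda_2$ on an interval of length at most $N$, then the sum of $\psi(f(n))$ over that interval is $\ll N\lambda_2^{1/3}+\lambda_2^{-1/2}$. Here $\lambda_2=F/N^2$. After partial summation we obtain
$$\ll M\big\{(FN)^{1/3}+NF^{-1/2}\big\}\ll y^{1/3}Q^{-1/9}+Q^2y^{-1/2}.$$

For type II we remove $\chi$ by Mellin inversion. We then apply Vaaler's inequality [7, Appendix]:
$$\Big|\psi(u)-\sum_{0<|h|\le Q}\gamma_h\mathrm e(hu)\Big|\le\sum_{|h|\le Q}\gamma_h'\mathrm e(hu),\qquad\gamma_h\ll\frac1{|h|},\quad\gamma'_h\ll\frac1Q.$$
The term $h=0$ contributes $O(y^\varepsilon)$. For the other terms we use the theorem of Robert and Sargos [13, Theorem 1], with exponents $(1,-2,-2)$. For coefficients of modulus at most $1$, and $h,n,m$ in dyadic ranges of sizes $H,N,M$, it states that
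$$\sum_{h,n,m}u_{h,n}v_m\,\mathrm e\Big(X\frac{hN^2M^2}{Hn^2m^2}\Big)\ll(HNM)^{1+\varepsilon}\Big\{\Big(\frac X{HNM^2}\Big)^{1/4}+\frac1{(HN)^{1/4}}+\frac1{M^{1/2}}+\frac1{X^{1/2}}\Big\}.$$
In our case $X\asymp HF$, and there is a weight $O(1/H)$. A type II sum is therefore
$$\ll y^\varepsilon\big\{(yQ/M)^{1/4}+QN^{-1/4}+QM^{-1/2}+QF^{-1/2}\big\}.$$
This is acceptable because $M\gg Q^{1/3}$ and $N\gg Q^{1/2}$. ∎

### 2.2. Separating the variables $z$ and $x/z$

Define real coefficients $j(d,k)$ by
$$J(a,b)=\sum_{d,k\ge1}\frac{j(d,k)}{d^ak^b}:=\prod_p\frac{(1-1/p)(1+1/p-p^{-1-a}-p^{-1-b})}{(1-p^{-1-a})(1-p^{-1-b})}.\tag{2.4}$$
The local factor equals
$$1-\frac{(p^{-1-a}-p^{-1})(p^{-1-b}-p^{-1})}{(1-p^{-1-a})(1-p^{-1-b})},\tag{2.5}$$
so the double series converges absolutely for $\Re a,\Re b>-\frac12$. Put
$$V(u):=\sum_{d,k}j(d,k)\,\mathfrak m(u/d)\,\mathfrak m(u/k),\qquad R(y):=-\frac1y\int_1^\infty\Big\{\frac yu\Big\}V(u)\,du.$$
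By (2.1), $V(u)\ll u^{2\theta-2}$. Hence $R$ is continuous and bounded on $(0,\infty)$. Splitting its integral at $u=y$ gives
$$R(y)\ll y^{2\theta-2}\qquad(y\ge1).\tag{2.6}$$
Parseval's formula gives, for $\sigma>2\Theta-2$,
$$\widehat V(s):=\int_1^\infty\frac{V(u)}{u^{s+1}}\,du=\frac1{2\pi i}\int_{(\sigma/2)}\frac{J(a,s-a)\,da}{a(s-a)\zeta(1+a)\zeta(1+s-a)}.\tag{2.7}$$
Since $\int_0^\infty\{v\}v^{-w-1}dv=-\zeta(w)/w$ for $0<\Re w<1$, we also have
$$\int_0^\infty\frac{R(y)}{y^{s+1}}\,dy=\frac{\zeta(1+s)}{1+s}\widehat V(s)\qquad(2\Theta-2<\sigma<0).\tag{2.8}$$

**Proposition 2.3.** *For $x,z\in\mathbb N+\frac12$ with $1\le z\le x$, we have*
$$S(x,z)=xS(z)+xR(x/z)+O(x^{\Theta+\varepsilon}).$$

*Proof.* Take $\kappa=\kappa_{4x}$. Three applications of (2.3) give the exact formula
$$S(x,z)=\frac1{(2\pi i)^3}\int_{(\varepsilon)}\int_{(\varepsilon)}\int_{(2)}\mathcal D(s;a,b)\,x^sz^{a+b}\kappa(s)\kappa(a)\kappa(b)\,ds\,da\,db,$$
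where
$$\mathcal D(s;a,b):=\sum_{n\ge1}\frac1{n^s}\prod_{p\mid n}(1-p^{-a})(1-p^{-b})=\zeta(s)\prod_p\big(1-p^{-s-a}-p^{-s-b}+p^{-s-a-b}\big).$$
This equals $\zeta(s)\zeta(s+a+b)/\{\zeta(s+a)\zeta(s+b)\}$ times an Euler product which is holomorphic and bounded for $\sigma\ge\theta$.

Move the $s$-line to $\sigma=\theta$. The new triple integral is $\ll x^{\Theta+O(\varepsilon)}$. By (2.3), the pole $s=1$ contributes $x\kappa(1)S(z)=xS(z)+O(1)$. After changing $(a,b)$ into $(-a,-b)$, the pole $s=1-a-b$ contributes
$$\frac x{(2\pi i)^2}\int_{(-\varepsilon)}\int_{(-\varepsilon)}\frac{\zeta(1+a+b)J(a,b)}{\zeta(1+a)\zeta(1+b)}\Big(\frac xz\Big)^{a+b}\kappa(1+a+b)\kappa(a)\kappa(b)\,da\,db.$$
The integral of $1/|ab(1+a+b)|$ over the region $1+|a|+|b|\asymp U$ is $\ll U^{-1}\log2U$. Moreover $s\kappa(s)$ is bounded and equals $1+O(|s/x|^{1/2})$ in vertical strips. We may therefore replace each $\kappa(s)$ by $1/s$ at the cost $O(\sqrt x)$. By (2.7), (2.8) and Mellin inversion, the resulting expression is $xR(x/z)$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

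### 2.3. The sum $S(z)$: main terms

The following estimate is the core of the paper.

**Proposition 2.4.** *With $\lambda:=\max\{2\Theta-1,\,(3+\Theta)/11\}$, we have*
$$S(z)=L+Cz^{-2/3}+O(z^{\lambda-1+\varepsilon})\qquad(z\ge1).$$

Put $B(z):=\sum_{n\le z}n\{S(n)-S(n-1)\}$, where $S(0):=0$. Since $S(z)=L-\int_z^\infty dB(u)/u$, it suffices to prove that
$$B(z)=-2Cz^{1/3}+O\big(z^{\lambda+O(\varepsilon)}\big)\tag{2.9}$$
for large $z\in\mathbb N+\frac12$. When $\Theta\ge\frac23$, the main term in (2.9) is absorbed by the remainder.

In this subsection and the next, $f\lesssim g$ means $f\ll z^{c\varepsilon}g$ with an absolute constant $c$. We take $\kappa=\kappa_{T_0}$, where $T_0$ is the power of $2$ in $[4z,8z)$. We also put
$$\sigma_1:=\max(2\theta-1,\theta/2)+\varepsilon\le\lambda+3\varepsilon.$$
If $\Theta<\frac23$, then $\sigma_1<\frac13<1-\theta$.

**Reduction to a multiplicative function.** Let
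$$g_w(n):=\mu(n)^2\prod_{p\mid n}\frac{1-p^{w-1}}{1-p^{-w}},\qquad G(y;w):=\sum_{n\le y}g_w(n).$$
Expanding the sum over $k$ as an Euler product, we find
$$n\sum_{k\ge1}\frac{\mu(n)\mu(k)}{[n,k]}\Big(\frac nk\Big)^{w-1}=\frac{g_w(n)}{\zeta(w)}\qquad(\Re w>1).\tag{2.10}$$
The difference $S(n)-S(n-1)$ is twice the sum of $\mu(n)\mu(k)/[n,k]$ over $k\le n$, with the term $k=n$ halved. Hence (2.3) gives
$$B(z)=\frac1{\pi i}\int_{(\theta)}G(z;w)\frac{\kappa(w-1)}{\zeta(w)}\,dw.\tag{2.11}$$
Here the line has been moved from $\Re w=2$; the pole of $\kappa(w-1)$ is cancelled by the zero of $1/\zeta(w)$.

Write $w=\theta+it$. By the decay of $\kappa$, the range $|t|>z^2$ contributes $O(1)$ to (2.11), and likewise to the integrals of the main terms below.

**The Dirichlet series.** Write $g_w=\mu^2*c_w$ and $\mathcal C_w(s):=\sum_n c_w(n)n^{-s}$. For $j\ge1$ we have $c_w(p^j)=(-1)^{j-1}(g_w(p)-1)$, which is $\ll p^{\theta-1}$ when $\Re w=\theta$. Thus
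$$\sum_n|c_w(n)|n^{-\theta-\varepsilon}\ll1\qquad(\Re w=\theta).\tag{2.12}$$

Put $w':=s+1-w$ and $\ell:=\lceil1/\varepsilon\rceil$. For $\Re w,\Re w'>1$, we have
$$\frac{\mathcal C_w(s)}{\zeta(w)}=\prod_p\Big(1-\frac{p^{-w}+p^{-w'}}{1+p^{-s}}\Big)=H(w,w')\prod_{0\le j<\ell}\big\{\zeta(w+js)\zeta(w'+js)\big\}^{(-1)^{j-1}},\tag{2.13}$$
which defines the symmetric function $H$.

Suppose only that $\Re w,\Re w'\ge\frac12+\varepsilon$, so that $\sigma\ge2\varepsilon$. Then the local factors of the two products in (2.13) both equal
$$1-(p^{-w}+p^{-w'})\sum_{0\le j<\ell}(-p^{-s})^j+O(p^{-1-2\varepsilon}).$$
Hence $H$ is holomorphic and bounded in this region, and (2.13) continues $\mathcal C_w(s)$ to it. Apart from those due to zeros of $\zeta$, the only possible poles are $s=(1-w)/j$ and $s=w/(j+1)$ with $j$ odd.

The same expansion shows that the Euler product of $\mathcal C_w(s)\zeta(w')/\{\zeta(w+s)\zeta(w'+s)\}$ converges absolutely when $\Re w,\Re w'>\max(\frac12,1-2\sigma)$. For $w=1-s$ and $\frac14<\sigma<\frac12$, its value is
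$$A(s):=\prod_p\frac{(1-1/p)(1-u^3)\big(1+u-u^2-1/(pu)\big)}{(1+u)(1-u^2)\big(1-1/(pu)\big)}\qquad(u:=p^{-s}).\tag{2.14}$$
These factors equal $1-u^4+O(p^{-5/4})$ for $\frac14\le\sigma\le\frac12$. The residue of $\mathcal C_w(s)$ along $s+w=1$ is therefore $\zeta(3s)A(s)/\zeta(2s)$. Put
$$K(s):=\frac{\zeta(s)\zeta(3s)A(s)}{\zeta(2s)^2\zeta(1-s)}.$$
At $s=\frac13$ we have $1/p=u^3$, and the factor in (2.14) becomes $(1-u^3)^2(1+2u)/\{(1-u)(1+u)^3\}$. Hence
$$\operatorname*{Res}_{s=1/3}K(s)=C/9.\tag{2.15}$$

**Removing the pole $s=1-w$.** We return to $w=\theta+it$ with $|t|\le z^2$. If $\Theta<\frac23$, let
$$r_w:=\zeta(3-3w)A(1-w)/\zeta(2-2w)\ll z^\varepsilon.$$
If $\Theta\ge\frac23$, let $r_w:=0$, and omit all terms containing $r_w$. Define a measure on $[1,\infty)$, and its Mellin transform, by
$$d\nu(u):=\sum_nc_w(n)\delta_n-r_wu^{-w}du,\qquad\mathcal N(s):=\int u^{-s}d\nu(u)=\mathcal C_w(s)-\frac{r_w}{s+w-1}.$$

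For $\sigma\ge\sigma_1$ we have $\Re w'>\theta$. All the poles listed after (2.13) have real part at most $\theta/2$, except $s=1-w$ when $\Theta<\frac23$, and that one has been subtracted. So $\mathcal N$ is holomorphic for $\sigma\ge\sigma_1$. By (2.12) and (2.13),
$$\mathcal N(s)\ll(z+|\tau|)^\varepsilon\quad(\sigma\ge\sigma_1),\qquad|\nu|([1,2D])\lesssim D^\Theta\quad(1\le D\le z).\tag{2.16}$$

For $y>0$ let
$$\Delta(y):=\sum_{n\le y}\mu(n)^2-\frac y{\zeta(2)}=-\sum_{q\ge1}\mu(q)\Big\{\frac y{q^2}\Big\}.$$
Then
$$G(y;w)=\frac{\mathcal C_w(1)}{\zeta(2)}y+r_w\int_1^\infty\Delta(y/u)u^{-w}du+\int\Delta(y/u)\,d\nu(u).\tag{2.17}$$
If $\Theta<\frac23$, moving the line to $\sigma_1$ and using the convexity bound gives, uniformly in $t$,
$$\int_1^\infty\Delta\Big(\frac yu\Big)\frac{du}{u^w}=\frac1{2\pi i}\int_{(2)}\frac{\zeta(s)y^s\,ds}{\zeta(2s)s(s+w-1)}-\frac y{\zeta(2)w}=\frac{\zeta(1-w)y^{1-w}}{\zeta(2-2w)(1-w)}+O(y^{\sigma_1}).$$

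Put $z_v:=ze^{v/T_0}$, so that $G(z_v;w)=G(z;w)$ for $|v|\le1$. Integrating (2.17) at $y=z_v$ against $\phi(v)$, we obtain
$$G(z;w)=\frac{\mathcal C_w(1)}{\zeta(2)}z\kappa(1)+r_w\frac{\zeta(1-w)}{\zeta(2-2w)}z^{1-w}\kappa(1-w)+\sum_{D,Q}\Sigma_{D,Q}(w)+O\big(z^{\lambda+O(\varepsilon)}\big).\tag{2.18}$$
Here $D$ and $Q$ run over $1,2,4,\dots$, and
$$\Sigma_{D,Q}(w):=-\int\phi(v)\int\chi(u/D)\sum_q\mu(q)\chi(q/Q)\Big\{\frac{z_v}{uq^2}\Big\}\,d\nu(u)\,dv.\tag{2.19}$$

**The two main terms.** We insert (2.18) into (2.11). Comparing Euler products, we have, with $b=w-1$,
$$\frac{\mathcal C_w(1)\kappa(w-1)}{\zeta(2)\zeta(w)}=\frac{J(b,-b)\kappa(b)}{\zeta(1+b)\zeta(1-b)}.$$
This is an odd function of $b$, holomorphic for $|\Re b|\le1-\theta$. The first term of (2.18) therefore contributes $0$.

The second term is present when $\Theta<\frac23$. With $s=1-w$, it contributes
$$-\frac1{\pi i}\int_{(1-\theta)}K(s)z^s\kappa(s)^2ds=-2Cz^{1/3}+O(z^{\sigma_1}).$$
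Indeed, in the strip $\sigma_1\le\sigma\le1-\theta$ the only pole of $K$ is the one in (2.15), and $K(s)\ll|\tau|^{1/2+\varepsilon}$ there for $|\tau|\ge1$.

To establish (2.9), it remains to show that
$$\sum_{D,Q}\|\Sigma_{D,Q}\|\lesssim z^\lambda,\qquad\text{where}\quad\|\Sigma\|:=\int_{|t|\le z^2}|\Sigma(\theta+it)|\frac{dt}{1+|t|}.\tag{2.20}$$

### 2.4. The sum $S(z)$: the remainder

Let
$$\mathcal M_Q(s):=\sum_q\frac{\mu(q)\chi(q/Q)}{q^s}=\frac1{2\pi i}\int_{(2)}\frac{\widetilde\chi(s'-s)Q^{s'-s}}{\zeta(s')}\,ds',$$
$$\mathcal N_D(s):=\int\frac{\chi(u/D)}{u^s}\,d\nu(u)=\frac1{2\pi i}\int_{(2)}\mathcal N(s')\widetilde\chi(s'-s)D^{s'-s}\,ds'.$$
Apply (2.3) to $y/n$, sum over $n\ge1$, and cross the pole of $\zeta$. This gives
$$-\int\phi(v)\{ye^{v/T_0}\}\,dv=\frac1{2\pi i}\int_{(\sigma)}\zeta(s)y^s\kappa(s)\,ds\qquad(0<\sigma<1).$$
Consequently
$$\Sigma_{D,Q}(w)=\frac1{2\pi i}\int_{(\sigma)}\zeta(s)\mathcal M_Q(2s)\mathcal N_D(s)z^s\kappa(s)\,ds\qquad(0<\sigma<1).\tag{2.21}$$
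Moving the two $s'$-lines to $\theta$ and $\sigma_1$ respectively, and noting that $\theta\le2\sigma_1$, we get
$$\mathcal M_Q(2s)\mathcal N_D(s)\ll(DQ^2)^{\sigma_1-\sigma}(z+|\tau|)^{2\varepsilon}\qquad(0\le\sigma\le1).\tag{2.22}$$
The choice $\sigma=\sigma_1+\varepsilon$ shows that the pairs with $DQ^2>z$ contribute $\lesssim z^\lambda$ in total to (2.20).

There remain $O(\log^2z)$ pairs, for which $Y:=z/(DQ^2)\ge1$. For these, (2.16) and (2.19) give
$$\|\Sigma_{D,Q}\|\lesssim D^\Theta Q.\tag{2.23}$$

**Lemma 2.5.** *For $DQ^2\le z$, we have $\|\Sigma_{D,Q}\|\lesssim z^\lambda+z^{1-\Theta}(DQ)^{3\Theta-2}$.*

*Proof.* Write $\kappa=\sum_Tk_T$, where $T=1,2,4,\dots,T_0$, $k_1:=\kappa_1$, and $k_T:=\kappa_T-\kappa_{T/2}$ for $T\ge2$. For every fixed $n$,
$$k_T(s)\ll T^{-1}(1+|\tau|/T)^{-n}\qquad(\varepsilon\le\sigma\le\tfrac12).$$
Consider the part of (2.21) corresponding to $k_T$. Choose $\sigma=\varepsilon$ if $T\le Y$, and $\sigma=\frac12$ otherwise. With $W:=z^\varepsilon$, the range $|\tau|>TW$ is negligible. We must therefore bound the integral of $|\zeta(s)\mathcal M_Q(2s)\mathcal N_D(s)z^s|$ against the measure
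$$dP:=\frac{d\tau\,dt}{T(1+|t|)}\qquad(|\tau|\le TW,\ |t|\le z^2),$$
whose total mass is $\lesssim1$.

Apply Hölder's inequality, with the convexity bound if $\sigma=\varepsilon$ and the fourth moment bound if $\sigma=\frac12$. For any measurable set $\mathcal A$, this gives
$$Y^\sigma\int_{\mathcal A}|\zeta(s)|\,dP\lesssim\min(T,Y)^{1/2}P(\mathcal A)^{3/4}.\tag{2.24}$$

Call $(\tau,t)$ *exceptional* if $\tau$ is within $2W$ of one of the numbers $\pm t/j$, $1\le j\le\ell$. The exceptional set has measure $\lesssim1/T$. By (2.22) and (2.24), it contributes $\lesssim z^{\sigma_1}\lesssim z^\lambda$.

For the other pairs, let $\beta=\beta(\tau,t)$ be the maximum of $\frac12$ and of the real parts of the zeros whose ordinate is within $3\ell W$ of one of the numbers
$$2\tau,\qquad j\tau-t\quad(1\le j\le\ell).$$
Thus $\frac12\le\beta\le\Theta$.

In the integral defining $\mathcal N_D(s)$, move the segment $|\Im s'-\tau|\le W$ to $\Re s'=\beta+\theta-1+\varepsilon$. In the rectangle swept out, (2.13) applies with $s'$ in place of $s$. The arguments $w+js'$ have real part at least $\theta$. The arguments $js'+1-w$, $1\le j\le\ell$, have real part at least $\beta+\varepsilon$. For $j\ge1$, all of them stay at distance at least $1$ from the pole of $\zeta$, because $(\tau,t)$ is not exceptional. Lemma 2.1 thus shows that $\mathcal N$ is holomorphic and $\lesssim1$ in this rectangle.

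Likewise, in the integral defining $\mathcal M_Q(2s)$, move the segment $|\Im s'-2\tau|\le W$ to $\Re s'=\beta+\varepsilon$. The rest of each contour is negligible, by the decay of $\widetilde\chi$. Hence
$$\mathcal M_Q(2s)\mathcal N_D(s)z^s\lesssim Y^\sigma(DQ)^\beta D^{\Theta-1}.\tag{2.25}$$

We claim that
$$P(\beta\ge\alpha)\lesssim T^{-(4\alpha-2)/3}\qquad(\tfrac12\le\alpha\le\Theta).\tag{2.26}$$
This is trivial for $\alpha=\frac12$. For $\alpha>\frac12$, restrict to a dyadic range $1+|t|\asymp T_1$, and put $U:=\max(T,T_1)$. Only zeros of height $\ll UW$ can lie near $j\tau-t$. Each of them accounts for a set of measure $\lesssim1/U$, as one sees by integrating first in $\tau$ if $U=T$, and first in $t$ otherwise. The same holds for $2\tau$, with $U=T$. So (2.26) follows from (2.2).

Now divide the range of $\beta$ into intervals $[\alpha,\alpha+\varepsilon)$. By (2.24), (2.25) and (2.26), each interval contributes
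$$\lesssim\min(T,Y)^{1/2}\,T^{1/2-\alpha}(DQ)^\alpha D^{\Theta-1}\le Y^{1-\alpha}(DQ)^\alpha D^{\Theta-1}=D^\Theta Q\Big(\frac Y{DQ}\Big)^{1-\alpha}.$$
If $Y\le DQ$, this is largest for $\alpha=\Theta$. Summing over $T$, we obtain
$$\|\Sigma_{D,Q}\|\lesssim z^\lambda+D^\Theta Q\Big(\frac Y{DQ}\Big)^{1-\Theta}=z^\lambda+z^{1-\Theta}(DQ)^{3\Theta-2}.$$
If $Y>DQ$, the same bound follows from (2.23). ∎

If $\Theta\ge\frac23$, Lemma 2.5 proves (2.20), since $DQ\le z$.

Suppose that $\Theta<\frac23$, so that $\lambda=(3+\Theta)/11$. Lemma 2.5 settles the case $DQ\ge z^{4/11}$, and (2.23) settles the case $D^\Theta Q\le z^\lambda$. In the remaining case $D^{1-\Theta}<z^{4/11-\lambda}=z^{(1-\Theta)/11}$, and therefore
$$DQ<z^{4/11},\qquad D<z^{1/11},\qquad D^{1/2}Q>z^{\lambda}D^{1/2-\Theta}\ge z^{7/22}.$$
Apply Lemma 2.2 in (2.19), with $y=z_v/u\asymp z/D$. Replacing the fractional part by $\psi$ changes the sum over $q$ by $\frac12\mathcal M_Q(0)\ll Q^\theta\le Q^{7/8}$. By (2.16),
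$$\|\Sigma_{D,Q}\|\lesssim D^{\Theta-1/2}\Big\{z^{1/4}(DQ)^{1/6}D^{1/12}+(DQ)^{7/8}+\frac{(DQ)^2}{z^{1/2}}+\frac{z^{1/3}D^{2/9}}{(D^{1/2}Q)^{1/9}}\Big\}.$$
The four terms in braces are at most $z^{7/22}$, $z^{7/22}$, $z^{5/22}$ and $z^{7/22}$ respectively. Since $D^{\Theta-1/2}z^{7/22}\le z^\lambda$, this proves (2.20), and with it Proposition 2.4. ∎

### 2.5. Proof of Theorem 1.1

The sums $S(x,z)$ and $S(z)$ are unchanged when $x$ and $z$ are replaced by $\lfloor x\rfloor+\frac12$ and $\lfloor z\rfloor+\frac12$. Proposition 2.3 and (2.6) therefore give
$$S(x,z)=xS(z)+O\big(x(x/z)^{2\theta-2}+x^\theta\big)\qquad(1\le z\le x).$$
Since $\xi\le x/z$ and $\xi\le\sqrt x$, the remainder is $\ll x\xi^{2\theta-2}$. Inserting Proposition 2.4 and renaming $\varepsilon$, we obtain (1.2). ∎

### 2.6. Proof of Theorem 1.2

If $\Theta<\frac23$, both remainders in (1.2) are $o(x\xi^{-2/3})$. Since $Cz^{-2/3}$ is largest at $z=\xi$, we get $\mathcal E(\xi)\sim C\xi^{-2/3}$. If $\Theta\ge\frac23$, then (1.2) gives $\mathcal E(\xi)\ll\xi^{2\Theta-2+\varepsilon}$.

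Let $x,z\to\infty$ in Proposition 2.3 with $x/z\to y>1$. Then $S(x,z)/x\to L+R(y)$. All the remaining assertions thus follow if we show that
$$R(y)\ll y^{2\Theta-2-\delta}\qquad(y\ge1)\tag{2.27}$$
fails for every $\delta>0$.

Let $-\frac12<\Re a\le0$. By (2.4), each local factor of $J(a,\bar a)$ is at least $\frac14(1-1/p)(1-p^{-1/2})^2$. By (2.5), it equals $1-p^{-2-2\Re a}+O(p^{-3/2})$. Hence
$$J(a,\bar a)\gg1+2\Re a.\tag{2.28}$$

**The case $\Theta=\frac12$.** Take $s$ real in (2.7) and let $s\to-1^+$. The integrand is positive. Restrict it to the range where $\Im a$ is within $1+s$ of the ordinate of a fixed zero; there $\zeta(1+a)\ll1+s$. With (2.28), this gives $\widehat V(s)\gg1$. The modulus of (2.8) is then $\gg1/(1+s)$, which excludes even $R(y)=o(1/y)$.

**The case $\Theta>\frac12$.** Put $a_0:=\Theta-1$ and assume (2.27). Since $\zeta(2\Theta-1)\neq0$, formula (2.8) continues $\widehat V$ holomorphically to a neighbourhood of $2a_0$. We adapt Landau's argument on integrals of non-negative functions.

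For small $\eta>0$, the Taylor series of $\widehat V$ at $2a_0+\eta$ converges at $2a_0-\eta$. Its partial sums, which are therefore bounded, are
$$I_n:=\int_0^\infty V(e^u)e^{-2a_0u}\omega_n(u)^2du,\qquad\omega_n(u):=\Big(e^{-\eta u}\sum_{h\le n}\frac{(2\eta u)^h}{h!}\Big)^{1/2},$$
the sum starting at $h=0$. Note that $|\omega_n'/\omega_n|\le\eta/2$ on $[0,\infty)$.

Let $f_n(u):=\mathfrak m(e^u)e^{-a_0u}\omega_n(u)$ for $u\ge0$, and $f_n(u):=0$ for $u<0$. Then $f_n\in L^2(\mathbb R)$ by (2.1), and
$$I_n=\sum_{d,k}\frac{j(d,k)}{(dk)^{a_0}}\int_{\log\max(d,k)}^\infty f_n(u-\log d)f_n(u-\log k)\,\frac{\omega_n(u)^2}{\omega_n(u-\log d)\,\omega_n(u-\log k)}\,du.$$
The last quotient lies between $(dk)^{-\eta/2}$ and $(dk)^{\eta/2}$. If it is replaced by $1$, Plancherel's formula and (2.28) turn the right side into
$$\frac1{2\pi}\int_{\mathbb R}|\widehat{f_n}(\tau)|^2J(a_0+i\tau,a_0-i\tau)\,d\tau\ge c_0\|f_n\|_2^2,$$
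where $\widehat{f_n}$ is the Fourier transform and $c_0>0$ depends only on $\Theta$. The error made is at most
$$\|f_n\|_2^2\sum_{d,k}\frac{|j(d,k)|}{(dk)^{a_0}}\big\{(dk)^{\eta/2}-1\big\}.$$
By dominated convergence, this is at most $\frac12c_0\|f_n\|_2^2$ for small $\eta$, uniformly in $n$.

Hence $\|f_n\|_2$ is bounded. Letting $n\to\infty$, we get
$$\int_0^\infty\mathfrak m(e^u)^2e^{-(2a_0-\eta)u}du<\infty.$$
By (2.1) and the Cauchy–Schwarz inequality, $1/\zeta(s)$ is then holomorphic for $\sigma>\Theta-\eta/2$. This contradicts the definition of $\Theta$. ∎

### 2.7. Proof of Theorem 1.4

Here $\Theta=\frac12$. For $1<b<\sigma$ we have
$$\int_{\max(n,k)}^\infty z^{-s}dz=\frac1{2\pi i}\int_{(b)}\frac{n^{w-s}k^{1-w}}{(w-1)(s-w)}\,dw.$$
Sum against $\mu(n)\mu(k)/[n,k]$, use (2.10), and move the line to any $b\in(\frac12,\frac23)$. For large $\sigma$, this gives
$$\int_1^\infty S(z)z^{-s}dz=I_b(s):=\frac{\zeta(s)}{2\pi i\,\zeta(2s)}\int_{(b)}\frac{\mathcal C_w(s)\,dw}{\zeta(w)(w-1)(s-w)}.$$

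By (2.13), the integrand is invariant under $w\mapsto s+1-w$. For $\sigma>\frac14$ and $\frac12<\Re w<\frac23$, its only possible poles are $w=1-s$ and $w=2s$; the pole $w=s$ is cancelled by $1/\zeta(w')$. Including the factor $\zeta(s)/\zeta(2s)$, the residue at $w=1-s$ is $K(s)/\{s(1-2s)\}$. By symmetry, the residue at $w=2s$ is its opposite. The expression
$$I_b(s)+\big(\mathbf 1_{\sigma<1-b}+\mathbf 1_{\sigma<b/2}\big)\frac{K(s)}{s(1-2s)}\qquad(b\ne1-\sigma,\ b\neq2\sigma)\tag{2.29}$$
is therefore independent of $b$. It continues $\int_1^\infty S(z)z^{-s}dz$ to $\sigma>\frac14$, with poles at most at $1$ and $\frac13$. By Proposition 2.4, the transform $\widehat E(s):=\int_1^\infty E(z)z^{-s}dz$ is regular at both points. So it is holomorphic for $\sigma>\frac14$.

Let $\frac14+\varepsilon\le\sigma\le2$ and $|\tau|\ge1$. Choose $b\in[0.55,0.6]$ at distance at least $0.01$ from $1-\sigma$ and from $2\sigma$. The integral in $I_b(s)$ is then $\ll|\tau|^{-1+\varepsilon}$, and $\zeta(s)\ll|\tau|^{3/8}$ by convexity. Thus $\widehat E(s)\ll|\tau|^{-3/5}$. The Paley–Wiener theorem now gives $\int_1^\infty E(z)^2z^{1-2\sigma}dz<\infty$ for every $\sigma>\frac14$, which is the first assertion.

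For the second assertion, fix a non-trivial zero $\rho$. Take $b=\frac35$ and $s=\rho/2+\delta$ in (2.29), with $\delta\to0^+$. Both indicators equal $1$, and $I_b(s)\ll1/|\zeta(2s)|$.

By (2.14), the Euler product of $A(s)\zeta(4s)$ converges absolutely and uniformly for $\frac14\le\sigma\le\frac12$. Its factor at $p$ vanishes only if
$$u^3-u^2-u+1/p=0\qquad(u=p^{-s}).$$
This cubic takes alternating signs at $-1,0,1,2$, so its roots are real. They differ from $\pm p^{-1/4}$, which have degree $4$ over $\mathbb Q$. Hence no factor vanishes on $\sigma=\frac14$, and $|A(s)|\gg1$ as $\delta\to0^+$.

Since $\zeta(s)$, $\zeta(3s)$ and $\zeta(1-s)$ are finite and non-zero at $s=\rho/2$, we get $|K(s)|\gg|\zeta(2s)|^{-2}$. The second term of (2.29) therefore dominates, and
$$|\widehat E(\rho/2+\delta)|\gg|\zeta(\rho+2\delta)|^{-2}\gg\delta^{-2}.$$
The estimate $E(z)=o(z^{-3/4}\log z)$ would make the left side $o(\delta^{-2})$, so it is false. ∎
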